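\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{Smooth}{The Smooth Stabilization Theorem}
\newtheorem*{Cone}{The $C^1$ Stabilization Theorem}
\newtheorem*{Descent}{The Descent Lemma}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem{conv}[lem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
For every real analytic $f$ we determine when the control system $\dot x=f(x,y)$, $\dot y=u$ is locally asymptotically stabilizable by a smooth feedback, and when by a $C^1$ feedback. A smooth stabilizer exists if and only if a polynomial one does, and if and only if $xf<0$ along an analytic arc which crosses the $y$-axis and is not too tangent to it. A $C^1$ stabilizer exists whenever a continuous one does, except for an explicit family modelled on Kawski's example. Some systems require an oscillating $C^1$ feedback.
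\end{abstract}

\title[Odd Arcs and Smooth Stabilization]{Odd Arcs and Smooth Feedback Stabilization in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Whether a planar control system can be stabilized depends on the region where the uncontrolled coordinate moves towards zero. How smoothly it can be stabilized depends, as we shall see, on the denominators of the Puiseux series lying in that region.

We consider
\begin{equation*}\tag{$\Sigma$}
\dot x=f(x,y),\qquad \dot y=u,\qquad f\in\R\{x,y\},\quad f(0,0)=0 .
\end{equation*}
Every analytic planar system $\dot z=F(z)+vG(z)$ with $F(0)=0\ne G(0)$ takes this form after straightening $G$ and changing the input.

Dayawansa, Martin and Knowles \cite{DMK} proved that $(\Sigma)$ has a \textit{continuous} stabilizer exactly when $\{xf<0\}$ accumulates at the origin from both sides of the $y$-axis. (Compare \cite{Kawski}; another proof is in \cite{CP}.) Differentiability is a real restriction: by Brockett's condition on the linearization \cite{Brockett}, Kawski's system $\dot x=x-y^3$ has no $C^1$ stabilizer. The paper \cite{DMK} also gives a sufficient condition for $C^1$ stabilizability and an obstruction to $C^\infty$ stabilizability, as inequalities between indices of the curve $f=0$; see also \cite{BM}, \cite{DM}. To our knowledge, no necessary and sufficient condition has been found in either class.

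For example, take
$$P(x,y):=x^2-y^6,\qquad Q(x,y):=x^2-y^4.$$
Each zero set consists of two smooth tangent branches, and both systems have $C^1$ stabilizers. But $P$ has a polynomial stabilizer, while $Q$ has no smooth one. The reason is that $x^{1/3}$ is defined on both sides of $0$, and $x^{1/2}$ is not.

Both problems are solved here. The arcs are defined in \S\ref{arcs}, and the \textit{Smooth Stabilization Theorem} and the \textit{$C^1$ Stabilization Theorem} are stated in \S\ref{thms}. The tools are prepared in \S\S\ref{axis}--\ref{gain}, and the proofs occupy \S\S\ref{construct}--\ref{c1}.

We use the tree of Puiseux roots \cite{KL}, the Newton polygon relative to an arc \cite{KP}, the Newton polygon of a differential equation \cite{Fine}, \cite{Cano}, and an elementary case of Wa\.zewski's principle \cite{Waz}. Parity conditions also occur in the search for real separatrices, see \cite{CM}. Comparing the orders $s$ and $2\sigma+1$ of \S\ref{arcs} goes back to \cite{DMK}, and no novelty is claimed for the special case in the Appendix. No result of control theory is assumed in the proofs.

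\section{Inward And Admissible Arcs}\label{arcs}

\begin{conv}
We work in a sufficiently small neighbourhood of the origin, and assume $f\not\equiv0$. A \textit{stabilizer} is a function $u(x,y)$, $u(0,0)=0$, such that the origin is Lyapunov stable and locally attractive for the vector field $(f,u)$. We write $A\lesssim B$ for $A\le CB$ with $C$ constant, $A\approx B$ for $A\lesssim B\lesssim A$, and $A\sim B$ for $A/B\to1$.
\end{conv}

Write
$$f=a(y)+b(y)x+O(x^2),\qquad s:=\ord a,\quad \sigma:=\ord b .$$
Either order may be infinite.

An \textit{arc} is a real analytic germ $\tau\mapsto(x(\tau),y(\tau))$ through the origin. Its restrictions to $\tau>0$ and $\tau<0$ are \textit{half-arcs}. The arc is \textit{crossing} if $x(\tau)$ has odd order. By a \textit{side} we mean one of the half-planes $x>0$, $x<0$.

\begin{defi}
A half-arc is \textit{inward} if $xf<0$ along it. It is \textit{admissible} if, in addition, $y\,b(y)=O(x)$ along it, that is, $|y|^{\sigma+1}\lesssim|x|$. (This is no condition if $\sigma=\infty$.) A crossing arc is inward, or admissible, if both of its halves are.
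\end{defi}

By the Curve Selection Lemma \cite{Milnor}, the criterion of \cite{DMK} says that \textit{each side contains an inward half-arc}.

\section{The Stabilization Theorems}\label{thms}

\begin{Smooth}
The following are equivalent.
\begin{enumerate}
\item $(\Sigma)$ has a polynomial stabilizer.
\item $(\Sigma)$ has a $C^\infty$ stabilizer.
\item There is an admissible crossing arc.
\end{enumerate}
Moreover, there is an integer $r(f)$ such that the existence of a $C^{r(f)}$ stabilizer already implies \textup{(3)}.
\end{Smooth}

\begin{Cone}
The following are equivalent.
\begin{enumerate}
\item $(\Sigma)$ has a $C^1$ stabilizer.
\item $(\Sigma)$ has a Lipschitz stabilizer.
\item Each side contains an inward half-arc, and at least one side contains an admissible half-arc.
\end{enumerate}
If each side contains an inward half-arc, then \textup{(3)} fails exactly when there are analytic $\xi$, $\varphi$ with
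\begin{equation}\label{kaw}
f=(x-\xi(y))\,\varphi(x,y),\qquad \varphi\ge0,\qquad \ord\xi>1+\ord\varphi(0,y).
\end{equation}
\end{Cone}

Kawski's example is the case $\varphi=1$, $\xi=y^3$.

\begin{example}\label{exmn}
Let $f=x^m-y^n$ with $m,n\geq2$ even. Here $\sigma=\infty$, and a $C^1$ stabilizer always exists. \textit{A smooth one exists if and only if $m/n$, in lowest terms, has odd denominator.} Indeed, in that case a perturbation of the root $y=x^{m/n}$ is inward, as in the proof of Lemma \ref{oddcount}. Otherwise $m\ord x(\tau)\ne n\ord y(\tau)$ on every crossing arc, so $xf$ has odd order along it.
\end{example}

\begin{example}
No single $r(f)$ serves for all $f$. The system with $f=x^2-y^{4l}$ has no smooth stabilizer. Put $\psi(y):=y^{2l}/2$ for $y\ge0$ and $\psi(y):=-2y^{2l}$ for $y\le0$. By Lemma \ref{highgain}, with $p=2l$ and $\alpha=\psi^{-1}$, the $C^{2l-1}$ function $K(x-\psi(y))$ is a stabilizer for large $K$.
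\end{example}

\begin{example}\label{exosc}
The system with $f=(x-y^4)(x+y^2)$ has a $C^1$ stabilizer. Yet it has no subanalytic Lipschitz stabilizer, and none of class $C^3$ (Remark \ref{oscrem}). The feedback we construct for it involves $\sin\log y$.
\end{example}

\begin{rem}
The polynomial stabilizers found in \S\ref{construct} remain stabilizers when terms of sufficiently high order are added. So the feedback $v$ for $\dot z=F+vG$ can be taken polynomial in any given analytic coordinates.

We do not treat the case $G(0)=0$ (for bilinear systems see \cite{BB}). Nor do we determine the best finite $r$ when a $C^1$ stabilizer exists but a smooth one does not.
\end{rem}

\section{Three Types Along The $y$-Axis}\label{axis}

Every $f$ is of exactly one of the following types.
\begin{enumerate}
\item[I.] $s$ is odd and $s\le2\sigma+1$; or $s\ge2\sigma+1$ and $b$ takes negative values arbitrarily near $0$.
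\item[II.] $s$ is even and $s\le2\sigma$; or $s=\sigma=\infty$.
\item[III.] $\sigma$ is finite and even, $b\sim\beta y^\sigma$ with $\beta>0$, and $s\ge2\sigma+2$.
\end{enumerate}
We shall need the following condition on a number $p$:
\begin{equation}\label{weight}
pi+j\ge 2p-\tfrac12\quad\text{for every monomial $x^iy^j$ of $f$}.
\end{equation}

\begin{lem}\label{types}
In Type I there is an admissible crossing arc.

In Type II every inward crossing arc is admissible. There is a rational $p\ge1$ satisfying \eqref{weight} such that each side containing an inward half-arc contains an admissible one with $|y|^p\lesssim|x|$.

In Type III, $f=(x-\xi(y))\varphi(x,y)$ with $\xi,\varphi$ analytic, $\ord\xi\ge\sigma+2$ and $\varphi(0,y)\sim\beta y^\sigma$. A half-arc is admissible if and only if $\varphi<0$ along it, and then $|y|^\sigma\lesssim|x|$. Condition \eqref{weight} holds for $p=\sigma+\frac12$.
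\end{lem}

\begin{proof}
\textit{Type I.} Suppose $s\ge2\sigma+1$ and $b(y)<0$ for small $y>0$, say. Take $h\in(\frac1{\sigma+1},\frac1\sigma)$ with even numerator and odd denominator. Along $y=x^h$ we have $f\sim bx$, so this arc is admissible.

Otherwise $s$ is odd, and either $s<2\sigma+1$, or $s=2\sigma+1$ with $\sigma$ even. In the first case let $p$ be a quotient of odd integers with $\max(s/2,s-\sigma)<p<\sigma+1$. In the second let $p:=\sigma+1$. For small $\ve\neq0$, $f$ has the sign of $a(y)$ along $x=\ve y^p$. One choice of $\sgn\ve$ makes this arc admissible.

\textit{Type II.} If $s=\sigma=\infty$, then $x^2$ divides $f$ and any large $p$ will do. Otherwise put $p:=s/2+1/4<\sigma+1$. Then \eqref{weight} holds, and $f\sim a(y)$ where $|x|\lesssim|y|^p$. As $a$ has constant sign, no crossing arc in this region is inward. An inward half-arc in this region can be replaced by one of the half-arcs $|x|=|y|^p$.

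\textit{Type III.} We have $f(y^{\sigma+1}X,y)/y^{2\sigma+1}=\beta X+O(y)$, and the Implicit Function Theorem gives $\xi$. From $b=\varphi(0,y)-\xi\varphi_x(0,y)$ we get $\varphi(0,y)\sim\beta y^\sigma$. Hence $\varphi<0$ forces $|y|^\sigma\lesssim|x|$. Where $|y|^{\sigma+1}\lesssim|x|$ we have $xf\sim x^2\varphi$. The assertions follow.
\end{proof}

\section{Newton Polygon Along An Odd Series}\label{odd}

An \textit{odd series} is an element $\gamma\in\R\{x^{1/N}\}$, $\gamma(0)=0$, with $N$ odd. The least such $N$ is its \textit{denominator}. Since $x^{1/N}$ is real for all real $x$, the graphs of odd series are precisely the crossing arcs. Thus $\gamma$ is admissible if and only if it is inward and $\ord\gamma\ge1/(\sigma+1)$.

By the Newton--Puiseux Theorem \cite{Walker},
$$f=\text{unit}\cdot x^e\prod_{i=1}^k(y-\zeta_i(x)),\qquad \ord\zeta_i>0 .$$
The $\zeta_i$ are called the \textit{roots}, and are counted with multiplicity. For $\gamma\in\R\{x^{1/N}\}$, $N$ odd, the Newton polygon of $f(x,\gamma+z)$ gives two standard facts.

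\begin{enumerate}
\item[(P1)] The number of roots with $\ord(\zeta-\gamma)=h<\infty$ is a multiple of the denominator of $Nh$.
\item[(P2)] Let $0\le h<h'\le\infty$. Suppose no root has $h<\ord(\zeta-\gamma)<h'$, and $d$ roots have $\ord(\zeta-\gamma)\ge h'$. Then there are $C\in\R\setminus\{0\}$ and $i\in\frac1N\Z$ such that, on both sides,
$$f(x,\gamma+z)=Cx^iz^d(1+o(1))$$
as $x$, $z/|x|^h$ and $|x|^{h'}/z$ tend to $0$. The last condition is dropped if $h'=\infty$.
\end{enumerate}

\begin{lem}\label{oddcount}
Let $\gamma$ be an odd series with denominator $N$. If the number $d$ of roots with $\ord(\zeta-\gamma)>h$ is odd, then there is an inward odd series $\gamma'$ with $\ord(\gamma'-\gamma)>h$ and denominator at most $Nd$.
\end{lem}

\begin{proof}
The product of the corresponding factors $y-\zeta$ has coefficients in the fraction field of $\R\{x^{1/N}\}$. It has an irreducible factor of odd degree $q\le d$ and odd multiplicity $\mu$. An extension of this field of odd degree $q$ is generated by $x^{1/Nq}$. So one of these roots $\zeta$ lies in $\R\{x^{1/Nq}\}$ and has multiplicity $\mu$. By (P2), along $\gamma':=\zeta\pm x^{M/Nq}$, $M$ large, we have $xf\sim\pm Cx^{1+i+\mu M/Nq}$. Choose the parity of $M$, and then the sign, to make this negative on both sides.
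\end{proof}

\section{The High-Gain Feedback}\label{gain}

For $p\ge1$ put $\rho:=(x^2+|y|^{2p})^{1/2p}\approx|x|^{1/p}+|y|$.

\begin{lem}\label{highgain}
Let $\alpha(x)$, $w(x)$ be continuous, and $C^1$ with $w>0$ for $x\ne0$, such that
$$|\alpha|+w\lesssim|x|^{1/p},\qquad|\alpha'|+|w'|\lesssim|x|^{1/p-1}.$$
Suppose $xf<0$ on $S:=\{|y-\alpha|\le w\}$, except at the origin. Let $g$ be $C^1$, $g(0,0)=0$, and suppose that, except at the origin,
\begin{equation}\label{fast}
(y-\alpha)\,g>0,\qquad|f|\lesssim\rho^{p-1}|g|\qquad\text{where }|y-\alpha|\ge w .
\end{equation}
Then $u=-Kg$ is a stabilizer for all large $K$.
\end{lem}

\begin{proof}
On $\partial S$ we have $\rho\approx|x|^{1/p}$, so
$$\tfrac{d}{dt}(|y-\alpha|-w)\le-K|g|+C\rho^{1-p}|f|<0 .$$
Thus $S$ is forward invariant. In $S$, $|x|$ decreases strictly and $|y|\lesssim|x|^{1/p}$, so trajectories in $S$ stay small and tend to $0$.

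Take $M$ with $|\alpha|+w\le M|x|^{1/p}/4$. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $|\chi'|\le2$. Put
\begin{equation}\label{delta}
\delta:=y-\chi\bigl(|y|/(M|x|^{1/p})\bigr)\,\alpha(x),\qquad\delta(0,y):=y .
\end{equation}
This function is $C^1$ off the origin and equals $y-\alpha$ on $S$. Also $\frac12\le\delta_y\le\frac32$ and $|\delta_x|\lesssim\rho^{1-p}$. In particular $\delta$ has the sign and the size of $y-\alpha$. Outside $S$, the positive definite function $V:=|\delta|+|x|$ has upper derivative
$$\dot V\le-\tfrac K2|g|+C\rho^{1-p}|f|+|f|\le-|g|.$$
So $V$ decreases until the trajectory enters $S$, and tends to $0$ if it never does.
\end{proof}

The proof applies equally to trajectories confined to a closed set on which the hypotheses hold.

\section{Proof Of The Smooth Theorem: Construction}\label{construct}

We prove (3)$\Rightarrow$(1). \textit{Choose an admissible odd series $\gamma$ with the least possible denominator $N$.} Put
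$$h_0:=\min(1,\ord\gamma),\qquad H:=\max\bigl(h_0,\ \max_i\ord(\gamma-\zeta_i)\bigr)<\infty .$$
For small $\ve$, the ratio $f(x,y)/f(x,\gamma(x))$ is close to $1$ where $|y-\gamma|\le\ve|x|^H$. So $xf<0$ there, and we may delete the terms of $\gamma$ of order $>H$. Then
$$g:=\prod(y-\gamma'),\qquad\gamma'\text{ running over the $N$ conjugates of $\gamma$},$$
is a real polynomial in $x,y$. Define
\begin{gather*}
L_f(h):=e+\sum_i\min(h,\ord(\gamma-\zeta_i)),\qquad L_g(h):=\sum_{\gamma'}\min(h,\ord(\gamma-\gamma')),\\
D(h):=L_f(h)-L_g(h).
\end{gather*}

\begin{lem}\label{Flem}
If
\begin{equation}\label{F}
D(h)\ge1-h_0\qquad\text{for }h_0\le h\le H,
\end{equation}
then $-Kg$ is a stabilizer for large $K$.
\end{lem}

\begin{proof}
We apply Lemma \ref{highgain} with $p=1/h_0$, $\alpha=\gamma$, $w=\ve|x|^H$. As $N$ is odd, the leading coefficient of $\gamma-\gamma'$ is not real for $\gamma'\ne\gamma$. Hence $g$ has the sign of $y-\gamma$, and $|y-\gamma'|\approx|y-\gamma|+|x|^{\ord(\gamma-\gamma')}$.

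Where $|y-\gamma|\approx|x|^h$, $h_0\le h\le H$, we get
$$|g|\approx|x|^{L_g(h)},\qquad|f|\lesssim|x|^{L_f(h)},\qquad\rho^{p-1}\approx|x|^{1-h_0}.$$
Where $|y-\gamma|\ge|x|^{h_0}$, we get $|g|\approx\rho^N$ and $|f|\lesssim\rho^{pL_f(h_0)}$, while $L_g(h_0)=Nh_0$. In both regions \eqref{F} gives \eqref{fast}.
\end{proof}

\begin{prop}\label{minimal}
Either \eqref{F} holds, or $s$ is odd and $s<2\sigma$.
\end{prop}

The second alternative is treated in the Appendix, so the proposition completes the construction.

\begin{proof}
If $N=1$, then $h_0=1$ and $L_g(h)=h$. If $H>1$, a single root gives $L_f(h)\ge h$. If $H=1$, then $L_f(1)$ is the multiplicity of $f$, which is at least $1$. So \eqref{F} holds.

Let $N>1$. Then $\ord\gamma\le H$. The number $J$ of roots with $\ord(\gamma-\zeta)\ge H$ is positive, for otherwise the zero series would be admissible. Write $\gamma=\gamma_0+cx^H$, where $\gamma_0$ has only exponents $<H$. Let $N_0$ be the denominator of $\gamma_0$, and $N=N_0q$. Let $L_0$ be defined for $\gamma_0$ as $L_g$ is for $\gamma$.

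Each conjugate of $\gamma_0$ agrees below order $H$ with exactly $q$ conjugates of $\gamma$, and with exactly $J$ roots. Hence, for $h\le H$,
\begin{equation}\label{D}
D(h)=(J-q)L_0(h)+e+{\sum}'\min(h,\ord(\gamma-\zeta)),
\end{equation}
the sum being over the remaining roots.

\medskip
\textit{Case $J\ge q$.} Then $D$ is non-negative and non-decreasing. So we may assume $h_0=\ord\gamma<1$, and need only consider $h=h_0$.

Let $j\ge N_0J\geq N$ be the number of roots of order $\ge h_0$. Then $L_f(h_0)=i+jh_0$, where $x^iy^j$ is a vertex of the Newton polygon of $f$. Thus $D(h_0)=i+(j-N)h_0$. If \eqref{F} fails, then $i=0$, $j=s$, and
$$N\le s<N-1+1/h_0 .$$
The denominator $q_0$ of $h_0$ divides $N$, and $1/h_0\le q_0$.

Suppose $s$ is even. If $\gamma_0=0$, then $H=h_0$ and $f(x,\gamma)$ has order $sh_0$. This has even numerator, so $\gamma$ is not inward. If $\gamma_0\ne0$, the number of roots of order exactly $h_0$ is at least $N$, less than $N+q_0$, and divisible by $q_0$. So it equals $N$. The other $s-N$ roots have order $>h_0$, and $s-N$ is odd and less than $N$. Lemma \ref{oddcount}, applied to the zero series, contradicts the minimality of $N$.

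So $s$ is odd. The integer $Nh_0$ is positive. If $Nh_0\ge2$, then $1+\sigma h_0\ge L_f(h_0)=sh_0$ gives $\sigma\ge s-N/2\ge s/2$. If $Nh_0=1$, admissibility gives $N\le\sigma+1$, and $s\le2N-2\le2\sigma$. In either case $s<2\sigma$, since $s$ is odd.

\medskip
\textit{Case $J<q$.} Now $N_0H=m/q$ in lowest terms, and $q\ge3$. By (P1), all the $J$ roots satisfy $\ord(\zeta-\gamma_0)>H$. By Lemma \ref{oddcount} and minimality, $J$ is even. So in the formula $f(x,\gamma_0+z)\sim Cx^iz^J$ of (P2) we have $Cx^{i+1}<0$ on both sides. \textit{Every odd series in the range of this formula is therefore inward.}

Let $m^-/q^-<m/q<m^+/q^+$ be the neighbours of $m/q$ in the Farey sequence of order $q$, and $H^\pm:=m^\pm/(N_0q^\pm)$. Recall that $q^-+q^+=q$. Recall also that every fraction strictly between $m/q$ and $m^\pm/q^\pm$ has numerator $\ge m+m^\pm$ and denominator $>q$ (\cite{HW}, Ch.~III). In particular the exponents of $\gamma_0$ are at most $H^-$.

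By (P1), no root has $H<\ord(\zeta-\gamma_0)<H^+$. If $q^+$ were odd, then $\gamma_0+Mx^{H^+}$, $M$ large, would be admissible with denominator less than $N$. So $q^+$ is even and $q^-$ is odd.

\smallskip
Suppose first $m^-=0$. Then $m=1$, $\gamma_0=0$ and $H=h_0=1/q$. The $J$ roots have order $\ge1/J$, by (P1). If $J+1<q$, then $x^{1/(J+1)}$ is admissible, contrary to minimality. So $J=q-1$. The integer $i$ is odd, since $Cx^{i+1}<0$ on both sides. Hence
$$D(h_0)=i+Jh_0-1\ge1-h_0 .$$

\smallskip
Suppose next $m^->0$. We claim that some root has $h_1:=\ord(\zeta-\gamma_0)\in(H^-,H)$. If not, $\gamma_0+\ve x^{H^-}$ is inward for small $\ve\neq0$, and has denominator less than $N$. It is also admissible. This is clear if $\gamma_0\ne0$. If $\gamma_0=0$, it follows from $H\ge1/(\sigma+1)$, because no fraction in $(H^-,H]$ has numerator $1$. This contradiction proves the claim.

Write $N_0h_1=m_1/q_1$, so that $m_1\ge m+m^-$ and $q_1>q$. By (P1), at least $q_1$ roots have contact exactly $h_1$ with $\gamma_0$, and likewise with each conjugate of $\gamma_0$. So \eqref{D} gives
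$$D(h)\ge JL_0(h)+\bigl[q_1L_0(\min(h,h_1))-qL_0(h)\bigr].$$
The bracket is non-negative for $h\le h_1$. On $[h_1,H]$ we have $L_0(h)=h+A$ with $A\ge0$, so there the bracket is at least
$$q_1h_1-qH=(m_1-m)/N_0\ge m^-/N_0 .$$
This proves \eqref{F} if $h_0=1$. If $h_0<1$ and $\gamma_0\ne0$, then $D(h)\ge L_0(h_0)=N_0h_0\ge1$. If $h_0<1$ and $\gamma_0=0$, then $h_0=H$ and $D(H)\ge m^-\ge1$.
\end{proof}

\section{Proof Of The Smooth Theorem: Obstruction}\label{obstruct}

\begin{lem}\label{horn}
Let $u$ be a Lipschitz stabilizer, and $\tau$ one of $\pm x,\pm y$. Let $S$ be the region between two disjoint $C^1$ graphs over $0<\tau\le\ve$ which tend to the origin. If $\dot\tau\ge0$ on $S$, then the field cannot point strictly into $S$ along both graphs, nor strictly out of $S$ along both.
\end{lem}

\begin{proof}
Shrink $\ve$ so that $\bar S$ lies in the basin of attraction. In the first case a trajectory starting in $S$ close to $0$ stays in $S$, by stability. As $\tau$ does not decrease, it cannot tend to $0$. In the second case the backward trajectory of a point of $S$ stays in $\bar S$. But compact subsets of the basin are attracted uniformly, so that point would be the origin.
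\end{proof}

Fix $0<\eta<1/2$, less than every $\frac12\ord\zeta_i$, and less than $1/(\sigma+2)$ if $\sigma<\infty$. Fix $\mu\ge2$ such that every finite $\ord(\zeta_i-\zeta_j)$ is at most $\mu-1$. Choose an integer $r=r(f)$ with
$$r\eta\ge e+(k+1)\mu,\qquad\text{and }r\ge\sigma+1\text{ if }\sigma<\infty .$$
\textit{Let $u$ be a $C^r$ stabilizer}, and $U$ its Taylor polynomial of degree $r$. We prove (3).

\medskip
Let $\gamma$ be an odd series, $\ord\gamma\ge\eta$, and let $\eta\le h\le\mu$. The \textit{horn} $(\gamma,h)$ is the set $|y-\gamma(x)|\le|x|^h$. It has two boundary curves on each side. We say that a series $\zeta$ \textit{lies in} the horn if $\ord(\zeta-\gamma)>h$. Put
\begin{align*}
A(x,z)&:=xU(x,\gamma+z)-x\frac{d\gamma}{dx}\,f(x,\gamma+z)=\sum A_{ij}x^iz^j,\\
B(x,z)&:=zf(x,\gamma+z)=\sum B_{ij}x^iz^j .
\end{align*}
Let $\Pi(\gamma)$ be the Newton polygon of the points $(i,j)$ with $(A_{ij},B_{ij})\ne(0,0)$.

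Call $h$ \textit{regular} for $\gamma$ if $i+hj$ attains its minimum on $\Pi(\gamma)$ at a single vertex $(i,j)$, if $A_{ij}\ne hB_{ij}$ there, and if $h$ differs from every $\ord(\zeta-\gamma)$, $\zeta$ a root. All but finitely many $h$ are regular. The minimum is at most $e+(k+1)h$, and $u-U=o(|x|^{r\eta})$ on the horn. Hence, on the boundary curve $z=c|x|^h$, $c=\pm1$,
\begin{equation}\label{cross}
x\,\frac{d}{dt}\bigl(y-\gamma-c|x|^h\bigr)=A-hB+x(u-U)\sim(A_{ij}-hB_{ij})\,c^jx^i|x|^{hj}.
\end{equation}
So each boundary curve is crossed either upwards or downwards throughout.

We call the horn \textit{isolating} if $h$ is regular and $j$ is odd. By \eqref{cross}, this means that the two boundary curves on one side are crossed in opposite directions. \textit{If this happens on one side, it happens on the other.}

\begin{Descent}
An inward odd series lies in every isolating horn.
\end{Descent}

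\begin{proof}
Suppose $(\gamma,h)$ is a counterexample containing the least possible number of distinct roots. By Lemma \ref{oddcount}, the number $d$ of roots in it, counted with multiplicity, is even.

Let $\gamma_*$ be the mean of these roots, or $\gamma_*:=\gamma$ if $d=0$. The set of these roots is stable under complex conjugation and under the conjugations fixing $\gamma$. So $\gamma_*$ is an odd series lying in the horn. Let $h_*>h$ be the minimum of $\ord(\zeta-\gamma_*)$ over these roots, with $h_*:=\infty$ if $d=0$.

By (P2), $f(x,\gamma_*+z)\sim Cx^iz^d$ in the horn, as long as $|x|^{h_*}=o(z)$. If $Cx^{i+1}$ were negative on both sides, then $\gamma_*+x^{h'}$ would be inward for any $h'\in(h,h_*)$ with odd denominator. So $Cx^{i+1}>0$ on some side. \textit{We work on that side.} By Lemma \ref{horn}, two of our boundary curves between which $xf\ge0$ are crossed in the same direction.

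If $h_*=\infty$, then $xf\ge0$ on this side of the whole horn, a contradiction. So $h_*$ is finite. It is then the least order of contact between two roots in the horn, and $h_*\leq\mu-1$.

Take $h'<h_*<h''$ very close to $h_*$, and regular for the finitely many series used below. We have $xf>0$ between the upper boundaries of $(\gamma,h)$ and $(\gamma_*,h')$, and between the lower ones. So $(\gamma_*,h')$ is isolating.

The coefficients of $x^{h_*}$ in the $d$ series $\zeta-\gamma_*$ have sum zero and are not all zero. So they are not all equal. Hence every horn $(\gamma_*+cx^{h_*},h'')$ contains fewer distinct roots than $(\gamma,h)$. It remains to show that one of these is isolating.

\smallskip
\textit{Suppose $h_*$ has even denominator.} The vertices $(i',j')$ and $(i'',j'')$ of $\Pi(\gamma_*)$ selected by $h'$ and $h''$ satisfy $h_*(j'-j'')=i''-i'$. The right-hand side has odd denominator, so $j'-j''$ is even. Thus $(\gamma_*,h'')$ is isolating.

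\smallskip
\textit{Suppose $h_*$ has odd denominator.} Let $P(c)$ be the monic polynomial of degree $d$ whose zeros are the above coefficients. It is real, and for $P(c)\ne0$,
$$f(x,\gamma_*+cx^{h_*})\sim C\,P(c)\,x^{i+dh_*}.$$
Let $c_1,\dots,c_l$ be its distinct real zeros. The multiplicity of $c_\nu$ is the number of roots in the horn $(\gamma_*+c_\nu x^{h_*},h'')$, so it is even by Lemma \ref{oddcount}. Therefore $P\ge0$.

Remove these $l$ horns from $(\gamma_*,h')$. On our side there remain $l+1$ regions. They contain no zero of $f$, and $xf>0$ in each, by the last formula. So the two boundary curves of each region are crossed in the same direction. The two outermost curves are crossed in opposite directions. Hence one of the $l$ horns is isolating.

In both cases we have a smaller counterexample.
\end{proof}

Suppose now that there is no admissible crossing arc. By Lemma \ref{types}, $f$ is of Type II or III. In each type we exhibit an isolating horn in which no inward odd series lies.

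\medskip
\textit{Type II.} There is no inward odd series at all, so $k$ is even by Lemma \ref{oddcount}. Take $h\in(\eta,2\eta)$ regular for the zero series. Then $f\sim Cx^ey^k$ where $|y|\ge|x|^h$, $x\neq0$. As above, $Cx^{e+1}>0$ on some side, say $x>0$.

If $y=x^h$ were crossed upwards, a trajectory starting in $\{x>0,\ y\ge x^h\}$ near $0$ would stay there with $x$ increasing. So this curve is crossed downwards. Similarly $y=-x^h$ is crossed upwards. Thus $(0,h)$ is isolating.

\medskip
\textit{Type III.} Let $\Lambda$ be a Lipschitz constant for $u$, and put
$$z:=x-\xi(y),\qquad u_0(y):=u(\xi(y),y).$$
The origin is an isolated equilibrium, so $u_0(y)\ne0$ for $y\ne0$.

\begin{lem}\label{inw}
We have $y\,u_0(y)<0$ for $y\ne0$.
\end{lem}

\begin{proof}
Suppose $u_0>0$ for $y>0$; the other case is symmetric. We apply Lemma \ref{horn}, with $\tau=y$, to a region $|z|\le w(y)$. On its boundary,
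$$\tfrac d{dt}(|z|-w)=w\varphi\mp\xi'u-w'u .$$

If $u_0\sim cy^m$ with $m\le\sigma+1$, take $w:=y^M$, where $\sigma+1<M<\sigma+2$ and $Mc\ne\beta$. Then $u\sim cy^m>0$ in the region, and the derivative above equals $w\,[\beta y^\sigma-Mcy^{m-1}+o(y^{m-1})]$.

Otherwise $u_0'=o(y^\sigma)$, since $u_0$ is $C^{\sigma+1}$. Take $w:=u_0/(2\Lambda)$. Then $u\approx u_0>0$ in the region, and the derivative equals $w\,[\beta y^\sigma+o(y^\sigma)]$.

In both cases it has one and the same strict sign on both boundary curves, a contradiction.
\end{proof}

Hence $u\sgn y\le\Lambda|z|$. Take $h\in(\frac1{\sigma+2},\frac1{\sigma+1})$ regular for the zero series. On $|y|=|x|^h$ we have $z\sim x$, $x=o(|y|^{\sigma+1})$ and $f/x\sim\beta y^\sigma$. So
\begin{equation}\label{enter}
\tfrac d{dt}(|y|-|x|^h)\le2\Lambda|x|-h|y|f/x<0 ,
\end{equation}
and $(0,h)$ is isolating. An odd series with $h<\ord\gamma<1/(\sigma+1)$ has $f/x>0$. One with $\ord\gamma\ge1/(\sigma+1)$ is not inward, by hypothesis.

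In both types the Descent Lemma is contradicted. This completes the proof of the Smooth Stabilization Theorem.

\begin{rem}\label{oscrem}
Lemma \ref{inw} and \eqref{enter} hold for every $C^{\sigma+1}$ stabilizer. They also hold for every subanalytic Lipschitz stabilizer, since $u_0$ is then a Puiseux series on each side of $0$. In Example \ref{exosc}, $\sigma=2$ and $f>0$ on $\{x>0,\ |y|\le x^h\}$. By \eqref{enter} this set would be forward invariant. So no such stabilizer exists.
\end{rem}

\section{Proof Of The $C^1$ Theorem}\label{c1}

If one side contains no inward half-arc, then $xf\ge0$ there, and there is no stabilizer. So assume that each side contains one. By Lemma \ref{types} and the Curve Selection Lemma, there is no admissible half-arc exactly when $f$ is of Type III with $\varphi\ge0$. This is \eqref{kaw}. There are three cases.

\subsection*{No admissible half-arc}
Suppose \eqref{kaw} holds and $u$ is a Lipschitz stabilizer. Let $\Lambda$, $z$, $u_0$ be as in \S\ref{obstruct}. For small $Y>0$ and a constant $c>0$,
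$$\varphi\ge cY^\sigma\qquad\text{where }\ Y/2\le|y|\le Y,\quad|x|\le Y^{\sigma+1}.$$

Follow the trajectory of $(x_0,0)$, with $x_0>0$ small. While $z>0$, $x$ does not decrease. So there is a first time at which $z=0$, at a point $(\xi(Y),Y)$ with $\xi(Y)\ge x_0$. By symmetry let $Y>0$. Then $\xi'(y)>0$ for $y>0$.

Before that time the trajectory climbed from height $Y/2$ to height $Y$, with $0<x\le\xi(Y)$. If $u_0<0$ for $y>0$, then $\dot y\le\Lambda z$ and $\dot x\ge cY^\sigma z$ during the climb. This gives $\xi(Y)\ge cY^{\sigma+1}/(2\Lambda)$, which is false for small $Y$.

So $u_0>0$ for $y>0$, and $\dot z=-\xi'u_0<0$ on the upper half of the curve $z=0$. From now on $z<0$, and $x$ does not increase, as long as $y>0$. The trajectory must descend from height $Y$ to height $Y/2$. During the descent $-\dot y\le\Lambda|z|$, and $-\dot x\ge cY^\sigma|z|$ unless already $x<-Y^{\sigma+1}$. At its end, for a constant $c'>0$,
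$$x\le\xi(Y)-c'Y^{\sigma+1}\le-2\xi(Y)\le-2x_0 .$$
Since $x$ must tend to $0$, the trajectory then reaches $y=0$, at a point with $x\le-2x_0$.

The hypotheses are symmetric in $x$. So $|x|$ doubles again and again, contradicting stability. This proves (2)$\Rightarrow$(3).

\subsection*{Admissible half-arcs on both sides}
Type I is settled by the Smooth Stabilization Theorem. In Types II and III, Lemma \ref{types} gives $p\ge1$ satisfying \eqref{weight}, and two inward half-arcs forming a graph $y=\alpha(x)$ with $|\alpha|\lesssim|x|^{1/p}$. (In Type III, $\varphi$ takes negative values, so $\sigma\ge2$.) By \eqref{weight},
\begin{equation}\label{fsize}
|f|\lesssim\rho^{2p-1/2},\qquad|f_y|\lesssim\rho^{2p-3/2}.
\end{equation}
Put $w(x):=\ve\,|f(x,\alpha(x))|\,|x|^{-(2p-3/2)/p}$. On each side $\alpha$ and $w$ are Puiseux series in $|x|$, so they satisfy the estimates of Lemma \ref{highgain}. For small $\ve$, the Mean Value Theorem gives $xf<0$ where $|y-\alpha|\le w$, $x\neq0$, and
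$$|f|\lesssim\rho^{2p-3/2}|y-\alpha|\qquad\text{where }|y-\alpha|\ge w .$$
With $\delta$ as in \eqref{delta}, the function $g:=\rho^{p-3/4}\delta$ therefore satisfies \eqref{fast}. Moreover
\begin{equation}\label{grad}
|g_x|\lesssim\rho^{1/4},\qquad|g_y|\lesssim\rho^{p-3/4},
\end{equation}
so $g$ is $C^1$ at the origin too. Lemma \ref{highgain} applies.

\subsection*{Admissible half-arcs on one side only}
Now $f$ is of Type III, and $\sigma\ge2$. Put $p:=\sigma+\frac12$, so that \eqref{fsize} holds. By symmetry, let $y=\alpha(x)$ be an admissible half-arc in $x<0$; then $|\alpha|\lesssim|x|^{1/\sigma}$. The inward half-arc in $x>0$ is not admissible, so it lies in $0<x<\xi(y)$. Hence we may assume that $\xi(y)>0$ for $y>0$. Let $\nu:=\ord\xi$.

The idea is to send the right side upwards across the curve $x=\xi(y)$, stop it at one of a sequence of bottlenecks, and let it fall into the left side.

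Fix $0<\theta<1/(4\nu)$, and define the $C^1$ function
$$n(y):=\tfrac12\xi(y)-y^p\,|\sin\log y|^{1+\theta},\qquad y>0 .$$
Divide the plane into the sectors
$$W:=\{x\le-2|y|^p\},\qquad R:=\{y\ge0,\ |x|\le2y^p\},$$
and the closure $T$ of the rest. Attach to them the functions
$$g_W:=\rho^{p-3/4}(y-\alpha(x)),\qquad g_R:=y^{1/4}(n(y)-x),\qquad g_T:=-\rho^{p+1/4}.$$
Each satisfies \eqref{grad} on a slightly larger sector. Near each of the three boundary curves, the two adjacent functions have the same sign, and absolute value $\approx\rho^{p+1/4}$.

Patch them by a partition of unity invariant under $(x,y)\mapsto(\lambda^px,\lambda y)$, leaving $g_R$ unchanged on $R$. We obtain a $C^1$ function $g$ with
$$g/g_W\approx1\text{ on }W,\qquad g=g_R\text{ on }R,\qquad g/g_T\approx1\text{ on }T.$$
Take $u:=-Kg$, with $K$ large. On the boundary curves $|y|^{p-1}|u|\approx\rho^{2p-3/4}$ dominates $f$, so they are crossed in the direction of $u$. Hence $W$ and $W\cup R$ are forward invariant. We follow trajectories through the three sectors.

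\smallskip
\textit{In $W$.} With $w$ as in the previous case, the hypotheses of Lemma \ref{highgain} hold on $W$. Trajectories stay small and tend to $0$.

\smallskip
\textit{In $T$.} Here $\dot y>0$ and $|dx/dy|\lesssim\rho^{p-3/4}$. Start with $|x|\le\lambda^p$, $|y|\le\lambda$. While the trajectory is in $T$ and in the box $|x|\le2\lambda^p$, $|y|\le2\lambda$, the variation of $x$ is $O(\lambda^{p+1/4})$. The top of the box lies in the interior of $R$. So the trajectory enters $W\cup R$ inside the box, or else stays in the box and tends to $0$.

\smallskip
\textit{In $R$.} Here $\varphi\approx y^\sigma$. Start at $(x_0,y_0)$. While $z=x-\xi(y)>0$, both $x$ and $y$ increase, with $\dot x\lesssim xy^\sigma$ and $\dot y\gtrsim y^{1/4}(\xi-n)$. Since
$$\xi-n\ge(\xi/2)^\theta\bigl(y^p|\sin\log y|^{1+\theta}\bigr)^{1-\theta}\gtrsim y^{\theta\nu+p}\,|\sin\log y|^{1-\theta^2},$$
we get
$$\frac{d\log x}{dy}\lesssim y^{-3/4-\theta\nu}\,|\sin\log y|^{\theta^2-1}.$$
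\textit{The right-hand side is integrable at $0$.} So $\xi(y)<x\le Cx_0$ during this phase. The phase must end, for otherwise the trajectory would converge to an equilibrium other than $0$.

On $z=0$ we have $u>0$ and $\dot z=-\xi'u<0$. So once $z\le0$, we have $z<0$ and $x$ decreasing for as long as the trajectory remains in $R$. Let $\bar y$ be the least of the numbers $e^{-j\pi}$, $j\in\Z$, which exceeds the current $y$ and has $\xi(\bar y)$ greater than twice the current $x$. It tends to $0$ with the initial point. At height $\bar y$,
$$u=K\bar y^{1/4}\bigl(x-\tfrac12\xi(\bar y)\bigr)<0 ,$$
so this height is never passed.

Thus the trajectory stays small. Either it enters $W$, or it stays in $R$ with $x$ monotone. In the latter case its limit set is an invariant subset of $\{z=0\}$, hence is the origin.

So $u$ is a $C^1$ stabilizer. This proves (3)$\Rightarrow$(1), and the theorem.

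\section{Appendix. The Case $s$ Odd, $s<2\sigma$}\label{app}

We give a polynomial stabilizer. Write $s=2p-1$, so that $\sigma\ge p$. Replacing $y$ by $-y$ if necessary,
$$f=a(y)+x\,c(x,y),\qquad a\sim-a_0y^{2p-1},\quad a_0>0,\quad|c|\lesssim\rho^p .$$

If $p$ is odd, Lemma \ref{highgain} applies with $\alpha=x^{1/p}$, $w=\ve|x|^{1/p}$ and $g=y^p-x$.

If $p$ is even, take $u:=x-My^{p+1}$ and $E:=x^2/2-\int_0^ya\approx\rho^{2p}$. Choose $C$, independent of $M$, with $|c|\le CE^{1/2}$. Then
$$\dot E=x^2c-Ma_0y^{3p}+O(\rho^{3p+1}),\qquad\tfrac d{dt}(xy)=x^2-a_0y^{2p}+O(\rho^{2p+1}).$$
The function $V:=E-(C+1)E^{1/2}xy$ satisfies $V\sim E$, and
$$\dot V\le-x^2E^{1/2}+(C+1)a_0E^{1/2}y^{2p}-Ma_0y^{3p}+O(\rho^{3p+1}).$$
Since $E^{1/2}\approx|x|+y^p$, Young's inequality gives $-\dot V\gtrsim\rho^{3p}$ for large $M$. Hence $u$ is a stabilizer.

\begin{thebibliography}{99}

\bibitem{BB} A. Bacciotti and P. Boieri, \emph{A characterization of single input planar bilinear systems which admit a smooth stabilizer}, Systems Control Lett. \textbf{16} (1991), 139--143.

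\bibitem{BM} W. M. Boothby and R. Marino, \emph{Feedback stabilization of planar nonlinear systems}, Systems Control Lett. \textbf{12} (1989), 87--92.

\bibitem{Brockett} R. W. Brockett, \emph{Asymptotic stability and feedback stabilization}, in Differential Geometric Control Theory, Birkh\"auser, 1983, 181--191.

\bibitem{CM} E. Cabrera and R. Mol, \emph{Separatrices for real analytic vector fields in the plane}, arXiv:1911.12803.

\bibitem{Cano} J. Cano, \emph{An extension of the Newton--Puiseux polygon construction to give solutions of Pfaffian forms}, Ann. Inst. Fourier \textbf{43} (1993), 125--142.

\bibitem{CP} J.-M. Coron and L. Praly, \emph{Adding an integrator for the stabilization problem}, Systems Control Lett. \textbf{17} (1991), 89--104.

\bibitem{DM} W. P. Dayawansa and C. F. Martin, \emph{Asymptotic stabilization of low dimensional systems}, Technical Report TR 90-35, University of Maryland, 1990.

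\bibitem{DMK} W. P. Dayawansa, C. F. Martin and G. Knowles, \emph{Asymptotic stabilization of a class of smooth two-dimensional systems}, SIAM J. Control Optim. \textbf{28} (1990), 1321--1349.

\bibitem{Fine} H. B. Fine, \emph{On the functions defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Amer. J. Math. \textbf{11} (1889), 317--328.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford Univ. Press, 1979.

\bibitem{Kawski} M. Kawski, \emph{Stabilization of nonlinear systems in the plane}, Systems Control Lett. \textbf{12} (1989), 169--175.

\bibitem{KL} T.-C. Kuo and Y. C. Lu, \emph{On analytic function germs of two complex variables}, Topology \textbf{16} (1977), 299--310.

\bibitem{KP} T.-C. Kuo and A. Parusi\'nski, \emph{Newton polygon relative to an arc}, in Real and Complex Singularities (S\~ao Carlos, 1998), Chapman \& Hall Res. Notes Math. \textbf{412}, 2000, 76--93.

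\bibitem{Milnor} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies \textbf{61}, Princeton Univ. Press, 1968.

\bibitem{Walker} R. J. Walker, \emph{Algebraic Curves}, Princeton Univ. Press, 1950.

\bibitem{Waz} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\end{thebibliography}

\end{document}
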